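# Bose-Hubbard model with random impurities: Exact Mott lobes and the fate of the triple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For lattice bosons with binary potential disorder, mean-field theory predicts a direct transition from the Mott insulator to the superfluid at the tips of the lobes. We test this prediction in the full quantum model, in any dimension and at any impurity density. For all sufficiently narrow lobes we determine the Mott region exactly, and we prove that its boundary, including the tip, is gapless with a bounded correlation length. A Bose glass continues beyond the boundary, apart from a possible exceptional set of doubly exponentially small measure. The results extend to correlated and independent hopping disorder. For lobes of arbitrary width we prove that the correlation length is finite at every mean-field triple point.

## I. Introduction

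Atoms of a second species, frozen at random sites of an optical lattice, create a potential that takes only two values [1,2]. Bosons in a random potential may form a Mott insulator (MI), a superfluid (SF), or a gapless insulator, the Bose glass (BG) [3]. It has long been debated whether the BG must separate the other two phases.

We take the on-site repulsion $U$ as the unit of energy and consider

$$H=-\sum_{\langle x,y\rangle}t_{xy}b_x^\dagger b_y+\frac12\sum_x\hat n_x(\hat n_x-1)-\sum_x(\mu-\gamma\omega_x)\hat n_x .\tag{1}$$

The first sum runs over ordered pairs of neighbors in $\mathbb Z^d$, and $0<\gamma<1$. The variables $\omega_x\in\{0,1\}$ are independent and equal to 1 with probability $p\in(0,1)$. Stasińska *et al.* [4] studied three choices of the hopping,

$$H_1:\ t_{xy}=t,\qquad H_2:\ t_{xy}=t[1+\alpha(\omega_x+\omega_y)],\qquad H_3:\ t_{xy}=t[1+\alpha(\Omega_x+\Omega_y)],$$

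where $\alpha>0$ and $\Omega$ is an independent copy of $\omega$. They noticed that the mean-field stability matrix of $H_1$ ceases to be random at the tips of the lobes. From this they inferred triple points with a direct MI-SF transition, which disappear for $H_2$ and $H_3$.

Here we treat (1) without decoupling the hopping. The lobes of non-integer filling have a base of width $w=\gamma$, and those of integer filling have $w=1-\gamma$. We prove the following results, stated precisely in Sec. V.

i) Every sufficiently narrow lobe is exactly the intersection of two lobes of the clean quantum model. This holds for $H_1$, for $H_3$, and for $H_2$ in an explicit range of $\alpha$.

ii) The whole boundary of such a lobe is already a BG. So is a surrounding layer of relative width $\delta$, except possibly for a set of measure $\exp(-\exp\delta^{-\theta})$, with $\theta>0$. Everywhere in this layer the condensate density is at most $\exp(-\delta^{-\theta})$. In particular, there is no direct transition at the tip for $H_1$.

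iii) For every $\gamma$, no mean-field triple point of $H_1$ is a superfluid critical point. The lowest one lies on the true MI boundary, where the system is a BG.

We do not evaluate the threshold for $w$, and we do not prove that the exceptional set is empty.

Section II recalls earlier work. In Sec. III we bound the susceptibility by dividing the lattice into homogeneous clusters and mixed bonds. Section IV contains the multiscale analysis, Sec. V the theorems, and Sec. VI a summary. Two longer proofs are given in the appendices.

## II. Brief survey of earlier results

The lobes for binary disorder were studied in Refs. [5–7]. Mering and Fleischhauer [5] argued that rare homogeneous regions fix their boundaries, as had been proposed for continuous disorder [3,8]. This argument limits the size of a lobe, but does not exclude that a mixed arrangement closes the gap earlier.

The theorem of inclusions [9] rules out a direct transition for generic disorder. It assumes that the critical surface is not extremal with respect to the parameters of the distribution. A mean-field triple point does not move with $p$, so this assumption is precisely what is in question. The closest prediction to our result is that of Álvarez Zúñiga and Laflorencie [10]. Their spin-wave calculation for hard-core bosons in a bimodal potential gives a BG where mean-field theory gives none.

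Decay of ground-state correlations has been proved for one-dimensional hard-core bosons [11], and for disordered spins and rotors at weak coupling [12]. For one particle in a Bernoulli potential, localization near the spectral edge is known in every dimension [13]. Those proofs use monotonicity of the levels in the potential, which is not available for many-body addition energies.

Our tools have known origins. Lemma 1 is a Simon-Lieb inequality [14] obtained by double-dimer switching. Such inequalities for quantum XY and dimer models appear in Ref. [15], and we prove the form that we need. Lemma 3 uses the Kirkwood-Thomas method as developed by Datta, Kennedy and Yarotsky [16]. Lemma 4 resembles a bound for self-avoiding walks [17], and Sec. IV follows the scheme of Ref. [18]. The new step is to show that mixed bonds damp correlations by more than critical homogeneous clusters can amplify them.

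## III. Correlation inequality combined with a cluster decomposition

We write $z=2d$ and use the maximum norm $|x|$. The letters $C,c$ denote positive constants independent of the volume and of the configuration.

### A. Gap and susceptibility

Let $h$ be a real matrix on a finite set $\Lambda$, with nonpositive off-diagonal entries, and let $H=\sum h_{xy}b_x^\dagger b_y+\frac12\sum\hat n_x(\hat n_x-1)$. For integer $\beta$ define

$$G_\Lambda(x,y;\tau)=\frac{\operatorname{Tr}[e^{-(\beta-\tau)H}b_xe^{-\tau H}b_y^\dagger]}{\operatorname{Tr}e^{-\beta H}}\ge0,\qquad \chi^\beta_\Lambda=\int_0^\beta G_\Lambda\,d\tau .$$

Here $0<\tau<\beta$, and $G$ is extended periodically. We write $*$ for convolution in $\tau$.

**Lemma 1.** *For two such matrices $h,h'$, not necessarily symmetric, one has entrywise*

$$|G(\tau)-G'(\tau)|\le\int_0^\beta G'(\tau-s)\,|h-h'|\,G(s)\,ds.\tag{2}$$

The proof is in Appendix A. Cutting the bonds that leave a set $B\ni x$ gives

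$$G_\Lambda(x,y)\le G_B(x,y)+\sum_{u\in B,\,v\in\Lambda\setminus B}t_{uv}\,G_B(x,u)*G_\Lambda(v,y),\tag{3}$$

where $G_B(x,y)=0$ for $y\notin B$. The same inequality holds for $\chi^\beta$, with ordinary products.

For the model (1), ground-state expectations are limits $\beta\to\infty$ in finite volume. The charge gap $\Delta_\Lambda$ is the distance from $\mu$ to the nearest chemical potential at which the ground-state particle number jumps. If $\Delta_\Lambda>0$, the ground state is unique by the Perron-Frobenius theorem. Adding or removing a particle then costs at least $\Delta_\Lambda$, and $\chi^\beta_\Lambda$ converges to

$$\chi_\Lambda(x,y)=\langle b_x(H-E)^{-1}b_y^\dagger\rangle+\langle b_y^\dagger(H-E)^{-1}b_x\rangle ,\tag{4}$$

where $E$ is the ground-state energy. We also set

$$\bar G=\limsup_\beta\sup_\tau G,\qquad S^\beta=\max_x\sum_y\chi^\beta(x,y),\qquad S=\limsup_\beta S^\beta .$$

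**Lemma 2.** *With constants depending on $d$ and on a bound for the entries of $h$:*

*(a) $\langle\hat n_x\rangle\le C$, $\bar G\le C$, and $\chi(x,y)\le C/\Delta$.*

*(b) $\Delta\ge1/S$.*

*(c) If $\Delta\ge\Delta_0>0$, then $\chi(x,y)\le Ce^{-c|x-y|}$, where $C,c$ also depend on $\Delta_0$.*

*Proof.* (a) In a ground state,

$$0\le\langle b_x^\dagger[H,b_x]\rangle=-\langle\hat n_x(\hat n_x-1)\rangle-\sum_yh_{xy}\langle b_x^\dagger b_y\rangle .$$

At the site of largest density $\bar n$ this gives $\bar n(\bar n-1)\le C\bar n$. The function $G(x,x;\tau)$ is convex, with end values $1+\langle\hat n_x\rangle$ and $\langle\hat n_x\rangle$. The Cauchy-Schwarz inequality and (4) give the other two bounds.

(b) By (2), $S^\beta(\mu')\le S^\beta(\mu)+|\mu-\mu'|S^\beta(\mu')S^\beta(\mu)$. Hence $S(\mu')<\infty$ when $|\mu-\mu'|<1/S$. At such $\mu'$, inequality (2) also gives $\beta\operatorname{Var}N=\partial_\mu\langle N\rangle\le C|\Lambda|S^\beta$ for large $\beta$. So $\operatorname{Var}N\to0$, and $\mu'$ is not a jump point.

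(c) For $b_f=\sum f_xb_x$ with real $f$, the spectral representation gives

$$(f,\chi f)\le\Delta^{-2}\langle[b_f,[H,b_f^\dagger]]\rangle=\Delta^{-2}(f,(h+2\langle\hat n\rangle)f).$$

Thus $\|\chi\|\le C\Delta^{-2}$. Conjugating $h$ by $e^{c|\cdot-y|}$ conjugates $\chi$ in the same way. For the conjugated matrix, (2) gives $\|\chi'\|\le\|\chi\|+Cc\|\chi'\|\|\chi\|$. Hence $\|\chi'\|\le2\|\chi\|$ for small $c$. ∎

A single site with filling $n$ and chemical potential $\zeta$ has susceptibility

$$g_n(\zeta)=\frac{\zeta+1}{(n-\zeta)(\zeta-n+1)} .$$

Suppose that $g\sum_vt_{xv}<1$ at every site $x$. Then (3) with $B=\{x\}$ bounds $S$ while the hopping is switched on. The gap therefore stays open, and the particle number keeps its atomic value. We call this the single-site criterion.

### B. Homogeneous clusters

Consider uniform hopping $t$ and chemical potential $\zeta$. Fix an integer $j\ge0$ and $n\in\{j,j+1\}$. Let $\chi_B^{(n)}(\zeta)$ be the right side of (4), evaluated in the lowest state with $n|B|$ particles.

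**Lemma 3.** *There is $C_0(d)$ such that, if $\epsilon=C_0(j+1)t\le1/4$, then for $|\zeta-j|\le1/2$ and every finite graph $B$ of degree at most $z$,*

$$\mathcal L_B:=[t\chi_B^{(n)}]^{-1}=(tg_n)^{-1}-A_B-\sum_{r\ge2}\Pi_B^{(r)} .\tag{5}$$

*Here $A_B$ is the adjacency matrix. The term $\Pi_B^{(r)}$ is proportional to $t^{r-1}$, is analytic in $\zeta$, and satisfies $\sum_y|\Pi_B^{(r)}(x,y)|\le\epsilon^{r-1}$. Its row $x$ is supported in, and determined by, the part of $B$ within $r$ steps of $x$.*

The proof is in Appendix B. By locality, (5) defines an operator $\mathcal L$ on $\mathbb Z^d$, with an even, translation-invariant kernel $\Pi=\sum_r\Pi^{(r)}$. Define $M$ through its row sum,

$$zM=(tg_n)^{-1}-z-\sum_y\Pi(0,y).\tag{6}$$

Take $\zeta$ on the side of $j$ where the atomic filling is $n$, and put $a=|\zeta-j|$. Then $g_n^{-1}=a(1-a)/(\zeta+1)$. For small $\epsilon$, Lemma 3 and Cauchy's estimate show three things:

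- $\partial M/\partial a$ is positive and of order $1/[(j+1)t]$ for $a\le1/4$;
- $M>0$ for $1/4\le a\le1/2$;
- $tM$ decreases with $t$.

In particular, $M$ has a single zero,

$$a^*=z(j+1)t\,[1+O(\epsilon)].\tag{7}$$

This zero is the exact edge of the clean lobe. At $a=1/2$ the density is $n$, by the single-site criterion. As $a$ decreases, $t\chi_B=\mathcal L_B^{-1}$ until the first jump. By Lemma 2, that jump occurs exactly when the row sums of $\mathcal L_B^{-1}$ diverge. On a torus they equal the inverse of the row sum of $\mathcal L_B$, which tends uniformly to $zM$ as the torus grows.

Let $\partial_B(u)$ be the number of neighbors of $u$ outside $B$. Put $M_+=\max(M,0)$ and $\nu=8d^3$.

**Lemma 4.** *Given $0<\eta<1/2$, let $\epsilon$ and $c_1$ be sufficiently small. Suppose that each site of a finite set $B\subset\mathbb Z^d$ is within distance $\ell\ge1$ of its complement. Let $m=c_1\ell^{-2\nu-2}$ and $M\ge-m$. Then $\Delta_B>0$, and for $x\in B$,*

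$$\sum_{u\in B}t\chi_B(x,u)\,e^{m|u-x|}\,[(1-\eta)\partial_B(u)+m+M_+]\le1 .\tag{8}$$

*Proof.* Write $s=1+\sum_iu_i^2$, $F(u)=s^{-\nu}$ and $F_1(u)=s^{-\nu-1}$. We first check that the lattice Laplacian obeys $\nabla^2F\ge cF_1$ for $u\ne0$.

If $s\le\nu$, some $|u_i|$ is at least $\sqrt{s/2d}$. A step toward the origin in that direction multiplies $F$ by at least $1+\nu|u_i|/s\ge1+2d$, so $\nabla^2F\ge F$. If $s>\nu$, we use $(1+v)^{-\nu}+(1-v)^{-\nu}\ge2+\nu^2v^2$ with $v=2u_i/(s+1)$, together with $(1+1/s)^\nu\le1+2\nu/s$. This gives

$$\nabla^2F\ge(s+1)^{-\nu}(2\nu^2-4d\nu)/s .$$

Next, Taylor's formula gives

$$|F(u+y)+F(u-y)-2F(u)|\le C(1+|y|)^{2\nu+4}F_1(u).$$

Since $\Pi$ is even, it follows that $(\mathcal L-zM)F\le-(c-C\epsilon)F_1$ away from the origin.

Now define

$$\psi(u)=1-\eta\,\frac{\sum_{y\notin B}F(u-y)}{\sum_yF(y)}\in[1-\eta,1],\qquad f_1(u)=\sum_{y\notin B}F_1(u-y).$$

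If $u\in B$ is at distance $D$ from the complement, then $f_1(u)\ge cD^{-2\nu-2}$. The rows $u$ of $\Pi_B^{(r)}$ and $\Pi^{(r)}$ agree for $r<D$. The remaining orders contribute at most $C\epsilon2^{-D}\le C\epsilon f_1(u)$. Hence, on $B$,

$$\mathcal L_B\psi\ge zM\psi+(1-\eta)\partial_B+(c\eta-C\epsilon)f_1 .$$

Conjugation by $e^{m|\cdot-x|}$ changes $\mathcal L_B$ by at most $Cm$ in row-sum norm. For small $\epsilon$ and $c_1$ we therefore have

$$\mathcal L_B(e^{m|\cdot-x|}\psi)\ge e^{m|\cdot-x|}[(1-\eta)\partial_B+m+M_+].\tag{9}$$

Decrease $a$ from $1/2$ to its given value, noting that $M\ge-m$ along the way. Before any jump, $\mathcal L_B^{-1}=t\chi_B$ has nonnegative entries, so (9) implies (8). But (8) gives $\Delta_B\ge tm$ by Lemma 2(b). Thus no jump is reached. ∎

### C. Mixed bonds

We return to (1). Fix the base $I$ of a lobe, that is, an interval between consecutive points of $\{0,\gamma,1,1+\gamma,\dots\}$. Its width is $w$. Sites with $\omega_x=\sigma$ have chemical potential $\mu_\sigma=\mu-\gamma\sigma$ and atomic filling $n_\sigma=\lceil\mu_\sigma\rceil$.

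Each $\mu_\sigma$ reaches an integer $j_\sigma\ge0$ at one end of $I$. Put $a_\sigma=|\mu_\sigma-j_\sigma|$, so that $a_0+a_1=w$. One species has $n_\sigma=j_\sigma$ and a low-lying particle excitation. The other has $n_\sigma=j_\sigma+1$ and a low-lying hole excitation.

The largest hopping between two sites of species $\sigma$ is

$$t_\sigma=t\quad(H_1),\qquad t_\sigma=(1+2\alpha\sigma)t\quad(H_2),\qquad t_\sigma=(1+2\alpha)t\quad(H_3).$$

We work in the window

$$\mathcal W=\{(t,\mu):\ \mu\in I,\ \ 0<z(j_\sigma+1)t_\sigma\le2a_\sigma\ \text{ for }\sigma=0,1\},$$

where $\epsilon=O(w)$. Let $M_\sigma$ and $a^*_\sigma$ be the quantities (6) and (7) for the two clean systems. From now on

$$M=\min_\sigma M_\sigma,\qquad\delta=\max_\sigma(1-a_\sigma/a_\sigma^*).\tag{10}$$

By Sec. III B, $M$ and $-\delta$ have the same sign and comparable size. The set $\delta<0$ is the intersection of the two clean lobes. By (7), $\mathcal W$ extends to about twice its height.

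We use the normalized quantities

$$\hat\chi(x,y)=\sqrt{t_{\omega_x}t_{\omega_y}}\,\chi(x,y),\qquad \hat t_{xy}=t_{xy}/\sqrt{t_{\omega_x}t_{\omega_y}} .$$

Then $\hat t_{xy}\le1$ within a species, and $\hat t_{xy}\le\kappa$ on mixed bonds. Here $\kappa=1$ for $H_1$ and $H_3$, and $\kappa=(1+\alpha)/\sqrt{1+2\alpha}$ for $H_2$. We assume that

$$q:=\frac{(z-1)\kappa}{z}\,\frac{z^2+\kappa z+2\kappa^2}{z^2+\kappa^2}<1 .\tag{11}$$

For $H_1$ and $H_3$ this always holds, since $q=1-2/(z^3+z)$. For $H_2$ it holds when $\alpha\le1/4$ in $d=2$, and when $\alpha\le1/8$ in $d=3$. Both ranges contain the value $\alpha=0.1$ used in Ref. [4].

Call $x\in\Lambda$ a *defect* if it has a neighbor in $\Lambda$ of the other species. For $H_3$, sites with $\Omega_x=0$ also count as defects.

**Lemma 5.** *There is $q'<1$ with the following property. If $w,c_1$ are small and $M\ge-c_1$, every defect $x$ lies in a set $B$ of one or two sites such that $\Delta_B>0$, $\hat\chi_B\le C$, and*

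$$\sum_{u\in B,\,v\in\Lambda\setminus B}\hat\chi_B(x,u)\,\hat t_{uv}\le q' .\tag{12}$$

*The constants depend only on $d$ and $\alpha$.*

*Proof.* Write $o(1)$ for $O(w+c_1)$. By (6),

$$t_\sigma g_{n_\sigma}=\frac{(j_\sigma+1)t_\sigma}{a_\sigma}[1+O(w)]\le\frac1z+o(1).$$

For a site of $H_3$ with $\Omega_x=0$, take $B=\{x\}$. The sum in (12) is then at most $(1+\alpha)/(1+2\alpha)+o(1)$.

Otherwise let $B$ be a mixed bond containing $x$. Denote its particle-like site by 1 and its hole-like site by 2, and label occupations by their excess over $j$. The states $|01\rangle,|10\rangle,|11\rangle,|00\rangle$ have atomic energies $0,w,a_{(1)},a_{(2)}$. The first two are coupled with amplitude $-J$, where $J=t_{12}\sqrt{(j_0+1)(j_1+1)}$.

Within these four states, the ground state is $\cos\vartheta|01\rangle+\sin\vartheta|10\rangle$. Its energy $-e$ and angle satisfy $e(w+e)=J^2$ and $\sin\vartheta\cos\vartheta=J/(w+2e)$. Formula (4) gives

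$$\frac{\chi_B(1,2)}{\sqrt{(j_0+1)(j_1+1)}}=\sin\vartheta\cos\vartheta\Big(\frac1{a_{(1)}+e}+\frac1{a_{(2)}+e}\Big)=\frac{J}{a_0a_1+J^2}.\tag{13}$$

All other Fock states have atomic energy at least $1/2$, and the hopping is bounded as a form by $CJ(1+H_{\rm atomic})$. In $\mathcal W$ we have $J^2\le Ca_0a_1$. Eliminating the high states therefore shifts the four levels by $O(J^2)=O(w\min_\sigma a_\sigma)$. It changes their eigenvectors by $O(J)=O(w\sin\vartheta)$. So (13) acquires a relative error $O(w)$, and the high intermediate states add $O(w)$ to $\hat\chi_B$.

The ratio $Y=J/\sqrt{a_0a_1}$ is at most $\kappa/z+o(1)$, which is below 1 by (11). Since $Y/(1+Y^2)$ increases on $[0,1]$,

$$\hat\chi_B(1,2)\le\frac{\kappa}{z^2+\kappa^2}+o(1).$$

Applying (3) to one site of $B$ gives $\hat\chi_B(x,x)\le[1+\kappa\hat\chi_B(1,2)]/z+o(1)$. Each site has at most $z-1$ outgoing bonds, so the sum in (12) is at most $q+o(1)$. ∎

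Mean-field theory gives $J/(a_0a_1-J^2)$ in place of (13), and then the sum in (12) equals one at the tip for $H_1$. The change of sign in the denominator is what removes the triple point.

### D. Combining the clusters

Fix $\eta=(1-q')/2$. Choose $w$ and $c_1$ so small that Lemmas 4 and 5 apply and $q'e^{3c_1}<1-\eta$.

**Proposition 6.** *Suppose that every site of a finite set $\Lambda\subset\mathbb Z^d$ is within distance $\ell$ of a defect or of the complement of $\Lambda$. If $m=c_1\ell^{-2\nu-2}$ and $M\ge-m$, then $\Delta_\Lambda>0$ and*

$$\max_x\sum_y\hat\chi_\Lambda(x,y)e^{m|x-y|}\le C\Big(1+\frac1{m+M_+}\Big).\tag{14}$$

*Proof.* Let $\Sigma$ be the left side at finite $\beta$, and let $\Sigma_D$ be the same maximum restricted to defects (zero if there are none). The next two inequalities hold with coefficients that converge to those displayed as $\beta\to\infty$. First, (3) and Lemma 5 give

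$$\Sigma_D\le C+q'e^{2m}\Sigma .$$

If $x$ is not a defect, let $B$ be its connected component among the non-defects. This cluster is homogeneous. Every bond of $\Lambda$ leaving it ends at a defect of the same species, so it has $\hat t\le1$. By (3) and (8),

$$\Sigma\le\frac1{m+M_+}+\frac{e^m}{1-\eta}\Sigma_D .$$

Together these bound $\Sigma$ for large $\beta$. Lemma 2(b) then gives $\Delta_\Lambda>0$, and (14) follows. ∎

## IV. Multiscale analysis

Constants may now depend on $p$ and on the lobe. Let $\Lambda_L(x)$ be the cube of radius $L$ around $x$, and $\Lambda_L=\Lambda_L(0)$. Define

$$\Phi_B(x)=t_1\sum_{u\in B}\chi_B(x,u)\partial_B(u),$$

with $\Phi_B=\infty$ if $\Delta_B=0$. Since $t_1$ bounds all hoppings, (3) gives for $x\in B\subset\Lambda$ and $y\notin B$

$$f(x)\le\Phi_B(x)\max_{v\notin B,\ v\text{ adjacent to }B}f(v).\tag{15}$$

This holds for $f=\bar G_\Lambda(\cdot,y)$, and also for $f=\chi_\Lambda(\cdot,y)$ when $\Delta_\Lambda>0$.

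A site $x$ is *$(L,m)$-good* if $\Phi_{\Lambda_L(x)}(x)\le e^{-m(L+1)}$. A cube of radius $L$ is *resonant* if its gap is below $te^{-\sqrt L}$.

*Initial scale.* Put $\ell=\lceil\ln^2L\rceil$ and $m(L)=c_1\ell^{-2\nu-2}$. The probability that $\omega$ is constant on some cube of radius $\ell$ in $\Lambda_L$ is at most $CL^de^{-c\ell^d}$. Otherwise Proposition 6 and Lemma 2(b) apply. Hence there is $L_0$ such that, for $L\ge L_0$ and $M\ge-m(L)$,

$$\mathbb P\big(\Lambda_L\text{ is resonant, or }0\text{ is not }(L,m(L)/2)\text{-good}\big)\le L^{-20d}.\tag{16}$$

If $\delta\le0$, this applies to every $L\ge L_0$. For small $\delta>0$, it applies up to a length $L(\delta)\ge\exp(c\,\delta^{-1/(4\nu+4)})$. We set $\theta=1/(4\nu+5)$.

*Condensate.* One application of (15) at the scale $L(\delta)$, together with $\bar G\le C$, gives

$$\rho_0:=\limsup_{L\to\infty}\frac1{|\Lambda_L|^2}\sum_{x,y}\mathbb E\langle b_x^\dagger b_y\rangle_{\Lambda_L}\le\frac C{L(\delta)}\le e^{-\delta^{-\theta}}\tag{17}$$

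for small $\delta>0$.

*Resonances.* Let $\mathcal E_t$ be the set of $\mu\in I$ for which $\mathbb P(\Lambda_L\text{ is resonant})>L^{-20d}$ for some $L\ge L_0$. The particle number is monotone in $\mu$, and near $I$ it is at most $CL^d$. Each configuration therefore has at most $CL^d$ jump points there, so

$$\int_I\mathbb P(\Lambda_L\text{ is resonant})\,d\mu\le CL^d\,te^{-\sqrt L}.$$

By Markov's inequality, the scale $L$ contributes measure at most $CtL^{21d}e^{-\sqrt L}$ to $\mathcal E_t$. By (16), only scales $L>L(\delta_1)$ contribute where $\delta\le\delta_1$. Thus, within $\mathcal W$, the set $\mathcal E_t$ contains no point with $\delta\le0$, and for small $\delta_1>0$

$$\big|\{\mu\in\mathcal E_t:\ \delta\le\delta_1\}\big|\le t\exp(-\exp\delta_1^{-\theta}).\tag{18}$$

*Induction.* Let $M\ge-m(L_0)$ and $\mu\notin\mathcal E_t$. Define

$$L_{k+1}=\lfloor L_k^{3/2}\rfloor,\qquad m_0=m(L_0)/2,\qquad m_{k+1}=m_k-16L_k/L_{k+1}.$$

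For large $L_0$, all $m_k$ exceed $m_0/2$. We claim that a site fails to be $(L_k,m_k)$-good with probability at most $L_k^{-10d}$. For $k=0$ this follows from (16).

Write $l=L_k$ and $L=L_{k+1}$. Assume that $\Lambda_L$ and all its subcubes of radius $2l$ are nonresonant. Assume also that it contains no two disjoint cubes of radius $l$ with bad centers. Disjoint cubes are independent, so these assumptions fail with probability at most

$$L^{-20d}+(2L+1)^d(2l)^{-20d}+(2L+1)^{2d}l^{-20d}\le L^{-10d}.$$

When they hold, all bad centers lie in one cube $Q$ of radius $2l$.

Fix $y$ with $|y|=L$. Iterate (15) for $\chi_{\Lambda_L}(\cdot,y)$, starting at the origin and continuing while the current site satisfies $|x|\le L-7l$. Outside $Q$, use the good cube around $x$. Inside $Q$, use $B=Q$ and then the good cube around the exit site. This double step has a factor at most $Cl^de^{\sqrt{2l}-m_kl}\le1/2$.

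An infinite sequence of steps gives the bound zero. A finite one contains at least $(L-14l)/(l+1)$ single steps, because all double steps stay within distance $3l+2$ of the center of $Q$. Using Lemma 2(a) at the last site, we obtain

$$\Phi_{\Lambda_L}(0)\le CL^de^{\sqrt L}e^{-m_k(L-14l)}\le e^{-m_{k+1}(L+1)} .$$

This proves the claim.

*Decay of correlations.* Fix $x$. By the Borel-Cantelli lemma, almost surely all sites within distance $L_{k+2}$ of $x$ are $(L_k,m_k)$-good for all large $k$. For $L_{k+1}\le|x-y|<L_{k+2}$, apply (15) to $\bar G$ a total of $\lfloor|x-y|/(L_k+1)\rfloor$ times. This yields

$$\limsup_{L\to\infty}\langle b_x^\dagger b_y\rangle_{\Lambda_L}\le C_x\,e^{-|x-y|/\xi},\qquad\xi=4/m_0,\tag{19}$$

with an almost surely finite constant $C_x$.

*Superfluid density.* Take a torus of side $L$, with $L_{k+1}\le L<L_{k+2}$. With probability tending to one, all cubes of radius $L_k$ are nonresonant and have good centers. Then (3) gives $tS\le CL^de^{\sqrt L}$, and (15) gives $\bar G\le Ce^{-cL}$ at distances above $L/3$.

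Multiply the forward and backward hoppings across two opposite cross sections by $e^{\pm\varphi_1}$ and $e^{\pm\varphi_2}$. The free energy depends only on $\varphi_1+\varphi_2$. Its $\varphi_1$ derivative is a sum of terms $\pm t_{uv}G(u,v;0^+)$ over the first section. By (2), the $\varphi_2$ derivative of this sum at zero twist is at most $CL^{2d}t^2Se^{-cL}$ in modulus as $\beta\to\infty$. Since the ground state is unique, this bounds the second derivative $E''(0)$ of its energy with respect to the total twist. Hence $\rho_s=L^{2-d}E''(0)$ tends to zero in probability.

## V. Results

By a Bose glass we mean a state with vanishing charge gap, exponential decay (19), and $\rho_s=0$.

**Theorem 1.** *Let $d\ge1$. Consider $H_1$, or $H_3$, or $H_2$ subject to (11). There is $w_0(d,\alpha)>0$ such that, for every lobe of width $w\le w_0$ and every $p\in(0,1)$, the following holds in $\mathcal W$ for some $\delta_0>0$.*

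*(a) If $\delta<0$, then for every finite $\Lambda$ and every configuration, the ground state has $\sum_xn_{\omega_x}$ particles and $\Delta_\Lambda\ge ct\min(1,|\delta|)$.*

*(b) If $\delta\ge0$, then $\Delta_{\Lambda_L}\to0$ almost surely.*

*(c) If $\delta\le\delta_0$ and $\mu\notin\mathcal E_t$, then $\rho_s=0$ and (19) holds, with $\xi$ independent of $t$ and $\mu$. The set $\mathcal E_t$ contains no point with $\delta\le0$ and obeys (18) for $\delta_1\le\delta_0$.*

*(d) At every point with $0<\delta\le\delta_0$, one has $\rho_0\le\exp(-\delta^{-\theta})$.*

Thus the MI boundary is exactly the curve $\delta=0$. Each of its points is a BG, including the tip, where $a_0=a_0^*$ and $a_1=a_1^*$.

*Proof.* Parts (c) and (d) were proved in Sec. IV. For (a), apply Proposition 6 with $\ell$ larger than the diameter of $\Lambda$, and then Lemma 2(b). The condition $M>0$ persists when $t$ is lowered to zero, which fixes the particle number.

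For (b) we use a commensurability argument in the spirit of Ref. [19]. Choose $\sigma$ with $M_\sigma\le0$. Almost surely there are arbitrarily large cubes of species $\sigma$ with hopping $t_\sigma$. Suppose that $\Delta_{\Lambda_L}\ge\Delta_0>0$ along a subsequence. For large $R$, take a member $\Lambda$ of this subsequence containing such a cube $B$, of radius $R$ and center $o$.

Let $\mathbb T$ be any of the $2^d$ clean tori of species $\sigma$ whose sides equal $3R$ or $3R+1$. It contains a copy of $B$. Apply (2) on the disjoint union of $\mathbb T$ and $\Lambda$, taking for $h'$ the system in which the two copies of $B$ are exchanged. For $y\in\mathbb T$ this gives

$$|G_{\mathbb T}(o,y)-\mathbf 1_{y\in B}\,G_\Lambda(o,y)|\le t_1\sum_{(u,v)}G_\Lambda(o,u)*G_{\mathbb T}(v,y).\tag{20}$$

The sum has $O(R^{d-1})$ terms, each with $|u-o|\ge R$. By Lemma 2(c), $\chi_\Lambda(o,u)\le Ce^{-cR}$.

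Integrate (20) and sum over $y$. For large $\beta$ we find $S^\beta_{\mathbb T}\le C+CR^de^{-cR}S^\beta_{\mathbb T}$. So $S_{\mathbb T}\le2C$, and the torus has a definite particle number $N_{\mathbb T}$. Next take $y=o$ and $\tau\to0^+$ in (20). This gives

$$N_{\mathbb T}=|\mathbb T|\,\langle\hat n_o\rangle_\Lambda+O(R^{2d}e^{-cR}).$$

The alternating sum of the $2^d$ volumes equals one. Hence $\langle\hat n_o\rangle_\Lambda$ is exponentially close to an integer $n$, and $N_{\mathbb T}=n|\mathbb T|$ exactly.

The density is $j_\sigma$ at chemical potential $j_\sigma-1/2$, and $j_\sigma+1$ at $j_\sigma+1/2$. By monotonicity, $n$ is one of these two values. Lemma 3 and the bound on $S_{\mathbb T}$ then force (6) to be strictly positive for the filling $n$. If $n=n_\sigma$, this contradicts $M_\sigma\le0$. For the other value, $g_n(\mu_\sigma)<0$ and (6) is negative, again a contradiction. ∎

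For lobes of arbitrary width we can treat the points singled out in Ref. [4]. They are defined by $ztg_{n_0}(\mu_0)=ztg_{n_1}(\mu_1)=1$.

**Theorem 2.** *Consider $H_1$ with any $d\ge1$ and any $\gamma,p\in(0,1)$. Near every mean-field triple point, parts (a), (c) and (d) of Theorem 1 hold with $\delta=\max_\sigma[1-1/(ztg_{n_\sigma})]$. Near the lowest one,*

$$\mu=\frac{\gamma}{2-\gamma},\qquad zt=\frac{\gamma(1-\gamma)}{2-\gamma},$$

*the gap tends to zero almost surely whenever $zt\ge\gamma-\mu$. This point therefore lies on the true MI boundary and is a BG.*

*Proof.* We replace Lemmas 4 and 5, now with $M=-\delta$. Proposition 6 and Sec. IV then apply unchanged, and (a) follows from the single-site criterion.

For a homogeneous cluster, (3) with one site gives $[(tg)^{-1}-A_B]\,t\chi^\beta_B\le\mathbb 1$ entrywise. Here $g$ is the single-site susceptibility at inverse temperature $\beta$. Inequality (9) holds for any $\eta$ when $\Pi=0$. Pair the first inequality with the positive function $e^{m|\cdot-x|}\psi$ and let $\beta\to\infty$. This proves (8), and $\Delta_B>0$ follows from Lemma 2(b).

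Now take a mixed bond $\{x,y\}$ at the triple point, where $tg=1/z$. By the single-site criterion it is gapped and holds $n_0+n_1$ particles. At zero temperature, (3) reads

$$G(x,x)\le G_{\{x\}}+t\,G_{\{x\}}*G(y,x),$$

and likewise for $y$. At $\tau=0^-$ the two left sides add up to $n_0+n_1$, and so do the two atomic terms. The convolution is strictly positive for the site without an impurity, whose atomic function is positive at all times. So one of the two inequalities, say the one for $x$, is strict on an interval of times.

Integration gives $\chi_{xx}<g+tg\chi_{xy}$. Also $\chi_{xy}\le tg\chi_{xx}$ and $\chi_{yy}\le g+tg\chi_{xy}$, by (3). Both row sums are therefore strictly below $g/(1-tg)=1/[(z-1)t]$. This proves (12) at the triple point, and nearby by continuity.

Finally, consider the lowest point, and let $\epsilon'=zt+\mu_1\ge0$ be small. The argument following (20) does not use small $w$. It shows that a gap would produce a gapped clean torus of impurity sites with integer density $n$. The value $n=0$ is excluded, because one particle has energy $-\epsilon'\le0$. For $n\ge1$, comparison with the vacuum gives

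$$\tfrac12\langle\hat n_x(\hat n_x-1)\rangle+zt(n-\Gamma)\le\epsilon'n ,$$

where $\Gamma\le n$ is the bond average of $\langle b_x^\dagger b_y\rangle$. Hence $n=1$, $\langle(\hat n_x-1)^2\rangle\le2\epsilon'$, and $\Gamma\ge1-\epsilon'/(zt)$. But $\langle b_x^\dagger b_y\rangle=\langle[\hat n_x-1,b_x^\dagger b_y]\rangle=O(\sqrt{\epsilon'})$, which is a contradiction for small $\epsilon'$. ∎

## VI. Summary and discussion

For narrow lobes, the rule of Mering and Fleischhauer is exact up to the tip, and the gap closes while the correlation length stays bounded. This covers all non-integer lobes when $\gamma/U$ is small, and all integer lobes when $\gamma/U$ is close to one. In this regime the conclusion of Ref. [4] for $H_2$ and $H_3$ is confirmed, while the direct transition predicted for $H_1$ is an artifact of the decoupling. Quantum fluctuations on a single mixed bond remove it, without any hopping disorder.

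Two questions remain open. First, removing $\mathcal E_t$ would require a resonance estimate at each fixed chemical potential. On this set we prove only the bound (17), so extremely thin superfluid regions are not excluded. Second, we have not located the true tips of wide lobes. For the value $\gamma/U=0.3$ of Ref. [4] we claim only Theorem 2.

## Appendix A: Proof of Lemma 1

*Permanents.* Let $W$ be a nonnegative square matrix with positive permanent. Let $\mathsf G(i,j)$ be the permanent with column $i$ and row $j$ deleted, divided by $\operatorname{per}W$. We claim that for two such matrices

$$|\mathsf G-\mathsf G'|\le\mathsf G'\,|W-W'|\,\mathsf G .\tag{A1}$$

Multiply by $\operatorname{per}W\operatorname{per}W'$, and regard permanents as sums over matchings of rows with columns. The term $\mathsf G(i,j)$ becomes a sum over pairs: a $W$-weighted matching that misses $i$ and $j$, and a $W'$-weighted perfect matching. Their union contains an alternating path $e_1,\dots,e_{2k+1}$ from $i$ to $j$. Exchanging the two matchings along this path is a bijection onto the pairs counted by $\mathsf G'(i,j)$.

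Telescope the change of weight by exchanging one edge at a time. At the step $e_s=(r,c)$, the change has modulus $|W-W'|_{rc}$ times the weight of the pair with $e_1,\dots,e_{s-1}$ exchanged and $e_s$ deleted. In that pair, the $W'$ matching misses column $i$ and row $r$, and the $W$ matching misses column $c$ and row $j$. The pair is therefore counted by $\mathsf G'(i,r)\mathsf G(c,j)$. It arises at most once, since $e_1,\dots,e_{s-1}$ is recovered as the component of $i$. This proves (A1).

*Discretization.* In the spirit of Ref. [20], split each site into $K$ slots, and split the time circle into $\beta K$ layers. Put $A=1-h/K$, which is nonnegative for large $K$. Let $W$ have unit diagonal, and weight $A_{xy}/K$ from each slot of $y$ to each slot of $x$ in the next layer. Then $\operatorname{per}W$ sums over closed bosonic world lines that never share a slot.

Each step leaves the particles in the uniform superposition of the slots of a site. Averaging the exclusion constraint in that state gives $D=\prod_x\prod_{0\le i<\hat n_x}(1-i/K)$. If $\mathsf A$ denotes the action of $A$ on every particle, we obtain

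$$\operatorname{per}W=Z_K=\operatorname{Tr}(\mathsf AD)^{\beta K}.$$

Let $G_K(x,y;s)$ be $K^{-1}$ times the sum of $\mathsf G$ over the slots of $x$ in layer $s$ and the slots of $y$ in layer 0. A deleted row creates a particle and a deleted column removes one. So for $0<s<\beta K$,

$$G_K(x,y;s)=Z_K^{-1}\operatorname{Tr}\big[(\mathsf AD)^{\beta K-s-1}\mathsf A\,b_x(D\mathsf A)^sD\,b_y^\dagger\big].$$

For $s=0$, it is at most $\delta_{xy}+Z_K^{-1}\operatorname{Tr}[(\mathsf AD)^{\beta K-1}\mathsf A\,b_y^\dagger b_xD]$. Summing (A1) over slots gives

$$|G_K(s)-G_K'(s)|\le\frac1K\sum_rG'_K(s-r-1)\,|h-h'|\,G_K(r).$$

In each $N$-particle sector, $\mathsf AD=1-H/K+O(K^{-2})$. Moreover,

$$\|\mathsf A\|\le e^{\|h\|N/K},\qquad 0\le D\le e^{-(N^2/|\Lambda|-N)/2K}.$$

The sums over $N$ thus converge uniformly in $K$. So $G_K$ is uniformly bounded and tends to $G(\tau)$ when $s/K\to\tau\in(0,\beta)$. Dominated convergence gives (2). ∎

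## Appendix B: Proof of Lemma 3

*Ground state.* At $\zeta=n-1/2$, and up to a constant, $H=H_0-t\sum_eK_e$. Here $H_0=\frac12\sum_xk_x^2$ with $k_x=\hat n_x-n$, and $K_e=b_x^\dagger b_y+b_y^\dagger b_x$ for a bond $e=\{x,y\}$. Let $E_{\mathbf k}$ be the eigenvalue of $H_0$ on $|\mathbf k\rangle$.

To a vector $u=\sum u_{\mathbf k}|\mathbf k\rangle$ associate the operator

$$\hat u=\sum_{\mathbf k}u_{\mathbf k}\prod_{x:\,k_x\ne0}|k_x\rangle\langle0|_x .$$

These operators commute, $\hat u|0\rangle=u$, and $[H_0,\hat u]=\widehat{H_0u}$. We use the norms

$$\|u\|=\sum_{\mathbf k}|u_{\mathbf k}|,\qquad\|u\|_e=\sum_{\mathbf k}|u_{\mathbf k}|\prod_{x\in e}\sqrt{1+|k_x|},\qquad\|u\|_*=\max_x\sum_{\mathbf k:\,k_x\ne0}E_{\mathbf k}|u_{\mathbf k}| .$$

The first two are submultiplicative under $(u,v)\mapsto\hat uv$. Let $u_e$ be the part of $u$ with $\mathbf k\ne0$ somewhere on $e$. For such $\mathbf k$, the weight in $\|\cdot\|_e$ is at most $\frac32\sum_{x\in e}k_x^2$. Hence

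$$\|K_eu\|\le2(n+1)\|u\|_e,\qquad\|u_e\|_e\le6\|u\|_*,\qquad\sum_e\|u_e\|_e\le3z\|H_0u\| .\tag{B1}$$

Let $Q=1-|0\rangle\langle0|$. The vector $e^{\hat s}|0\rangle$ is an eigenvector of $H$ in the sector $\sum k_x=0$ if

$$s=tH_0^{-1}Q\sum_ee^{-\hat s_e}K_ee^{\hat s_e}|0\rangle .$$

A term on the right has $k_x\ne0$ only if $x\in e$, or if one of its factors from $s_e$ has $k_x\ne0$. For $\|s\|_*\le1$, the bounds (B1) therefore show that the right side has $*$-norm at most $14ze^{12}(n+1)|t|$. By Cauchy's estimate, the map is a contraction on $\|s\|_*\le1/2$ for complex $|t|\le c/(n+1)$. Its fixed point is analytic in $t$.

*Excitations.* Let $E$ be the corresponding eigenvalue. Since $e^{-\hat s}(H-E)e^{\hat s}$ annihilates $|0\rangle$, it equals $H_0+V$, where

$$Vu=-t\sum_ee^{-\hat s_e}[K_e,\hat u_e]e^{\hat s_e}|0\rangle,\qquad\|Vu\|\le C(n+1)|t|\,\|H_0u\| .$$

After decreasing $c$, the operator $H_0+QV$ is invertible on the range of $Q$ in the sector $\sum k_x=0$. Thus $E$ is simple, and for real $t$ it remains the lowest eigenvalue of that sector. The left null vector

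$$\langle\tilde0|=\langle0|-\langle0|V(H_0+QV)^{-1}Q$$

has dual norm at most 2. Expectations are given by $\langle O\rangle=\langle\tilde0|e^{-\hat s}Oe^{\hat s}|0\rangle$.

In the sectors $\sum k_x=\pm1$, the spectrum of $H_0$ lies in $\{\frac12,\frac32,\dots\}$. Put $\lambda=\zeta-n+\frac12$. On the circle $|\zeta-j|=1/2$ we have $\|H_0(H_0\mp\lambda)^{-1}\|\le3$. A Neumann series then bounds $(1+H_0)(H_0+V\mp\lambda)^{-1}$ by a constant. As in (B1),

$$\|e^{-\hat s}b_xe^{\hat s}u\|\le C\sqrt{n+1}\,\|(1+H_0)u\|,$$

and likewise for $b_x^\dagger$. So on this circle, $\chi_B^{(n)}(x,y)$ is analytic in $|t|<c/(j+1)$ and bounded by $C(j+1)$, uniformly in $B$.

*Locality.* Give the bonds independent small hoppings. Row $x$ of $\chi_B^{(n)}$ depends only on the component of $x$ in the graph of nonzero hoppings, and vanishes outside it. Every monomial of degree $r$ in that row therefore involves a connected set of at most $r$ bonds containing $x$. In particular, at most $(z+1)^r$ entries are nonzero at order $r$.

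The terms of order zero and one are $g_n$ and $tg_n^2A_B$, and $|g_n|$ is comparable to $j+1$ on the circle. Cauchy's estimate gives $\chi_B^{(n)}=g_n(1+X)$, where the order-$r$ term of $X$ has row-sum norm at most $[C(j+1)t]^r$. Expanding $(1+X)^{-1}$ proves (5) on the circle, with the stated bounds and locality.

*Interior of the circle.* For real $t$, no excitation energy crosses the circle as the hopping is switched on. It therefore encloses exactly $|B|$ of them, and we may write

$$\chi_B^{(n)}=P(\mathsf e-\zeta)^{-1}P'+R(\zeta).$$

All matrices here have size $|B|\times|B|$. The spectrum of $\mathsf e$ lies inside the circle, and $R$ is analytic on the disc. The analytic matrix

$$\begin{pmatrix}\zeta-\mathsf e&P'\\P&R\end{pmatrix}$$

has determinant $\det(\zeta-\mathsf e)\,g_n^{|B|}\det(1+X)$ on the circle. Its winding number is $|B|-|B|+0=0$, so the matrix is invertible throughout the disc. The lower right block of its inverse is $[\chi_B^{(n)}]^{-1}$, which is therefore analytic there.

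This holds for all small real $t$. Hence each Taylor coefficient in $t$ has no negative Fourier modes on the circle, and extends analytically to the disc. The maximum principle carries the bounds and the locality inside. ∎
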